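\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\sc Remark}
\numberwithin{equation}{section}

\title[Odd degree base change without stabilization]{Odd degree base change for $\Un(3)$\\ without stabilization}
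\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields, and let $F'/F$ be cyclic of odd degree. Assuming multiplicity one for $\Un(3)$, Chan and Flicker established base change from $\Un(3,E/F)$ to $\Un(3,EF'/F')$, with character identities at all places, and identified its image with the Galois-invariant packets. We give a simpler proof. Because the degree is odd, the norm of a regular twisted conjugacy class is an ordinary conjugacy class, not merely a stable one. The two simple trace formulas can therefore be compared term by term, as for $\GL(m)$. This gives a Shintani identity for each member of a local packet, and the twisted endoscopic identities are linear combinations of these.
\end{abstract}

\maketitle

\section{Introduction}

Fix a quadratic extension $E/F$ of number fields and a cyclic extension $F'/F$ of odd degree $n$. Put $E'=EF'$, and choose a generator $\beta$ of $\Gal(F'/F)=\Gal(E'/E)$. We consider the quasisplit groups
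\[
\bG=\Un(3,E/F),\qquad \bH=\Un(2,E/F)\times\Un(1,E/F),\qquad \bG'=\mathrm{R}_{F'/F}\bG .
\]
They are related by an endoscopic embedding $e:{}^LH\to{}^LG$, the diagonal embedding $b_G:{}^LG\to{}^LG'$, and the composite $e_H=b_G\circ e$.

Our terminology is that of Chan and Flicker \cite{CF}, except that ``packet'' includes ``quasi-packet''. A global packet is {\bf discrete} if some member occurs in the discrete spectrum. A discrete packet of $\bG'(\A_F)$ is {\bf $\beta$-invariant} if some such member $\pi'$ satisfies $\pi'\circ\beta\cong\pi'$. A packet of $\bG(\A_F)$ or $\bH(\A_F)$ {\bf weakly lifts} to a packet of $\bG'(\A_F)$ if almost all Satake classes correspond under $b_G$ or $e_H$. It {\bf lifts} if the local packets correspond at every place. Where $F'/F$ splits completely, this means transferring to $\bG$ and taking the $n$-th tensor power. Elsewhere it means the twisted character identity \eqref{eq:twisted} below. We reprove the main theorem of \cite{CF}.

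\begin{theorem}[Main Global Theorem]\label{thm:global}
Assume multiplicity one for $\Un(3)$.
\begin{enumerate}
\item[(i)] Every discrete packet of $\bG(\A_F)$ or $\bH(\A_F)$ weakly lifts to a packet of $\bG'(\A_F)$. The latter is discrete, except in the degenerate case described below.
\item[(ii)] Each of these weak lifts is a lift.
\item[(iii)] A discrete packet of $\bG'(\A_F)$ is such a lift if and only if it is $\beta$-invariant. It is then the lift of exactly one discrete packet of $\bG(\A_F)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The degenerate packets are those of $\bH(\A_F)$ attached to three characters $\theta_1\ne\theta_2=\theta_3$. Their lifts consist of constituents of an induced representation and cannot be discrete. This exception does not appear in the statement of \cite[Thm.\ 1.1]{CF}, but the case is treated in the same way in \cite[Sec.\ 2.5.1]{CF}. Part (ii) includes it. We do not fix central characters: by Lemma \ref{lem:orbits} in degree one, those of a packet and of its lift determine each other.
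\end{remark}

\subsection*{Summary of Local Character Identities}
Let the fields now be $p$-adic, with $p$ arbitrary, and write $G,H,G'$ for the groups of $F$-points. Call $\delta\in G'$ {\bf $\beta$-regular} if $\N\delta=\delta\,\beta(\delta)\cdots\beta^{n-1}(\delta)$ has distinct eigenvalues. We shall see that the $G'$-conjugacy class of $\N\delta$ then meets $G$ in exactly one conjugacy class, denoted $\cN\delta$.

Let $\pi'$ be a representation of $G'$ of finite length, and $A$ an operator with $A\pi'(g)A^{-1}=\pi'(\beta g)$ and $A^n=1$. The distribution $f'\mapsto\tr\pi'(f')A$ is a locally integrable function $\Theta_{\pi',A}$, locally constant on the $\beta$-regular set \cite{Cl2}. We call $(\pi',A)$ a {\bf Shintani lift} of a representation $\pi$ of $G$ if
\begin{equation}\label{eq:shintani}
\Theta_{\pi',A}(\delta)=\Theta_\pi(\cN\delta)\quad\text{for all $\beta$-regular $\delta$.}
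\end{equation}
The local packets $\Pi(\phi)$ which occur in Theorem \ref{thm:global} are listed in Section \ref{sec:packets}. We write $\phi'$ for the restriction of the parameter $\phi$ to $E'$.

\begin{theorem}[Main Local Theorem]\label{thm:local}
Assume multiplicity one for $\Un(3)$. Each $\pi\in\Pi(\phi)$ has a Shintani lift $(\pi',A_\pi)$. The direct sum of the $\pi'$ is the direct sum of the $\beta$-invariant members of $\Pi(\phi')$. Each $\pi'$ is irreducible, except possibly when $\pi$ is an irreducible principal series representation.
\end{theorem}

Let $M$ be $G$ or $H$, and let $\{\tau\}$ be a local packet of $M$ which transfers to $\Pi(\phi)$. Write $\la\{\tau\},\cdot\ra$ for its stable character. Ordinary endoscopy for $\Un(3)$ provides signs $c(\pi)$ such that
\begin{equation}\label{eq:ordinary}
\la\{\tau\},f_M\ra=\sum_{\pi\in\Pi(\phi)}c(\pi)\tr\pi(f)
\end{equation}
whenever $f_M$ is a transfer of $f$. For $M=G$ this is the definition of the stable character. Transfer factors are Whittaker normalized throughout.

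\begin{proposition}\label{prop:twisted}
In the situation of Theorem \ref{thm:local}, if $f'$ on $G'$ and $f_M$ on $M$ match in the sense of \cite{KS}, then
\begin{equation}\label{eq:twisted}
\la\{\tau\},f_M\ra=\sum_{\pi\in\Pi(\phi)}c(\pi)\tr\pi'(f')A_\pi .
\end{equation}
\end{proposition}

These are the identities by which \cite{CF} defines local lifting. For a cuspidal singleton, \eqref{eq:twisted} is the identity of Proposition A there, or of Proposition D if $\phi'$ is reducible. For cuspidal packets of size two and four, the signs $c(\pi)$ form, as $\{\tau\}$ varies, the character tables of $\mathbb Z/2$ and $(\mathbb Z/2)^2$. Inverting these tables gives Propositions B and C. The other parameters give the identities of \cite[Secs.\ 3.2, 3.4]{CF}. Since \eqref{eq:twisted} comes from an identity of functions, it applies equally to test functions with a fixed central character.

\subsection*{Earlier Work}
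The only earlier proof known to us is that of \cite{CF}; see also Chan's preprint \cite{Ch}. It treats the problem as one of twisted endoscopy. It uses the stabilization of \cite{KS}, the transfer theorem and fundamental lemma of Waldspurger and Ng\^o, and the fine spectral expansion of the twisted trace formula. The local packets are then handled one type at a time, by globalizing at arbitrarily many places and, for packets of size four, by the theta correspondence.

None of these steps is needed here. Like \cite{CF}, we take as given the theory of $\Un(2)$ and $\Un(3)$ over a fixed base field, due to Rogawski \cite{R1,R2} and Flicker \cite{F1,F2}, and base change for $\GL(m)$ \cite{AC}. These results are stated in Section \ref{sec:packets} and the Appendix. Our only trace formula is the simple one of Deligne and Kazhdan. The only fundamental lemma needed beyond $\GL(3)$ is an equality of two sets of lattices. One globalization treats all cuspidal packets and the quasi-packets together.

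The method of comparison is that of Saito, Shintani, Langlands \cite{L} and Arthur--Clozel \cite{AC}. The analogous lifting for finite unitary groups is due to Kawanaka \cite{Ka}. Our norm map rests on a theorem of Bayer-Fluckiger and Lenstra \cite{BL}. Lemmas \ref{lem:unit} and \ref{lem:factors} are elementary variants of results of Kottwitz \cite{K2,K3}. Hecke operators at the inert places are avoided through an observation of Rajan and Ramakrishnan \cite{Ra}. Selecting a member of a packet by means of an auxiliary place is a standard device, and so is the subtraction in Section \ref{sec:other}; both occur in \cite{CF}.

\section{Global Case}

\subsection{Definitions and Notations}
Let $F$ be a number field or a $p$-adic field. A {\bf simple object} of degree $m\le3$ is a cuspidal automorphic representation of $\GL(m,\A_E)$ in the first case, and an irreducible $m$-dimensional representation of the Weil group $W_E$ in the second. Let $\mu^*$ be the contragredient of the $\Gal(E/F)$-conjugate of $\mu$.

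If $\mu^*\cong\mu$, then $\mu$ has a sign. Locally it is $+$ or $-$ according as $\mu$ is conjugate-orthogonal or conjugate-symplectic. Globally it is the unique sign for which the partial Asai $L$-function $L^S(s,\mu,\As^\pm)$ has a pole at $s=1$. For odd $m$, the global sign is $+$ or $-$ according as the central character of $\mu$ restricts to $1$ or to the quadratic character $\ve_{E/F}$ on the id\`ele class group $C_F$. (See \cite[Sec.\ 2]{M}.) Let $\cA_\pm(F)$ be the set of simple objects of sign $\pm$.

For a number field $F$, let $\Psi(F)$ be the set of formal sums of pairwise distinct terms
\[
\psi=\boxplus_i\,\psi_i,\qquad \psi_i=\mu_i\boxtimes S_{d_i},\qquad \textstyle\sum_i d_i\deg\mu_i=3,
\]
where $\mu_i$ has sign $(-1)^{d_i-1}$ and $S_d$ is the $d$-dimensional irreducible representation of $\SL(2,\mathbb C)$. This set indexes the discrete packets $\Pi(\psi)$ of $\bG(\A_F)$ (Theorem \ref{thm:U3}). A prime on a simple object or a parameter denotes its base change to $E'$.

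\subsection{Base Change of Parameters}

\begin{lemma}\label{lem:orbits}
For $\mu\in\cA_\pm(F)$, the base change $\mu'$ is the sum, without repetition, of one $\la\beta\ra$-orbit in $\cA_\pm(F')$. This gives a bijection from $\cA_\pm(F)$ onto the set of such orbits of total degree at most $3$.
\end{lemma}

\begin{proof}
Base change is transitive and Galois equivariant, so we may assume that $n$ is prime. It matches the orbits $X$ of simple objects over $E$, under twisting by the characters $\ve$ of $\Gal(E'/E)$, with the $\la\beta\ra$-orbits $O$ of simple objects over $E'$. This is Theorem \ref{thm:GL}(i) globally, and Clifford theory locally.

The involution $*$ commutes with $\beta$ and with base change, and $(\mu\ve)^*=\mu^*\ve^{-1}$. Thus $X$ is stable under $*$ if and only if $O$ is. In that case both contain a fixed point, having odd cardinality. Every member of $O$ is then fixed. Only one member of $X$ is fixed: if $\mu$ and $\mu\ve$ are, then $\mu\ve^2\cong\mu$, and $\ve$ is a power of $\ve^2$.

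It remains to compare signs. Locally, the bilinear form which defines the sign of $\mu$ also serves for $\mu'$, and hence for its pairwise distinct, conjugate self-dual summands. Globally, for odd degree, the central character of $\mu'$ is that of $\mu$ composed with the norm. The members of $O$ have a common sign and are odd in number, so this sign is that of $\mu$. For degree two, $\mu'$ is cuspidal and
\[
L^S(s,\mu',\As^\pm)=\prod_{\ve}L^S(s,\mu,\As^\pm\otimes\ve),
\]
with $\ve$ running over the characters of $\Gal(F'/F)$. Each factor is an Asai $L$-function of a unitary twist of $\mu$, so it has no zero at $s=1$ \cite[Thm.\ 5.1]{Sh}. A pole for $\mu$ therefore gives a pole for $\mu'$.
\end{proof}

Applying the lemma to each term of a parameter, we obtain:

\begin{proposition}\label{prop:param}
The map $\psi\mapsto\psi'$ is a bijection from $\Psi(F)$ onto the set of $\beta$-fixed elements of $\Psi(F')$.
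\end{proposition}

\subsection{The Norm Map}\label{sec:norm}
Here $F$ is a number field or one of its completions, so $E$ may be $F\times F$. Elements $\delta$ and $g^{-1}\delta\beta(g)$ of $\bG(F')$ are called $\beta$-conjugate.

The algebra $F'$ may also be a product $F_1^r$ of fields. This reduces to the case of the field $F_1$ in the usual way \cite[Ch.\ 1, \S5]{AC}: one replaces $(\delta_1,\dots,\delta_r)$ by $\delta_1\cdots\delta_r$, a function $f_1\otimes\dots\otimes f_r$ by $f_1*\dots*f_r$, and an invariant representation $\pi_1^{\otimes r}$ by $\pi_1$. Norms, twisted orbital integrals and twisted traces are preserved. We make this reduction without further comment.

\begin{lemma}\label{lem:norm}
{\rm(i)} If $\delta$ is $\beta$-regular, the $\bG(F')$-class of $\N\delta$ meets $\bG(F)$ in exactly one conjugacy class $\cN\delta$.

{\rm(ii)} Suppose $\gamma=\N\delta$ is a regular element of $\bG(F)$, with centralizer $\bT$. Then $\delta\in\bT(F')$, and the $\beta$-centralizer of $\delta$ is $\bT(F)$. The map $\cN$ is injective on $\beta$-conjugacy classes.

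{\rm(iii)} If $F$ is a number field, a regular element of $\bG(F)$ which is a norm at every place is a norm.
\end{lemma}

\begin{proof}
Let $\gamma\in\bG(F)$ be regular. The \'etale algebra $L=E[\gamma]$ is stable under the adjoint involution $*$ of the Hermitian form, and the centralizer $\bT$ of $\gamma$ is the torus $xx^*=1$ in $L$. So $H^1(F,\bT)$ is the group of $*$-fixed units of $L$ modulo the elements $xx^*$. It is killed by $2$, and so is $H^1(F',\bT)$. The composites of restriction and corestriction act as the odd integer $n$ on $H^1(F,\bT)$ and on $H^1(F',\bT)^\beta$. Hence
\begin{equation}\label{eq:res}
\mathrm{res}:H^1(F,\bT)\longrightarrow H^1(F',\bT)^\beta\quad\text{is bijective.}
\end{equation}
Moreover, $H^1(F,\bG)\to H^1(F',\bG)$ is injective, because Hermitian forms which become isomorphic over an extension of odd degree are isomorphic \cite[Cor.\ 1.4]{BL}. Over $K=F$ or $F'$, the conjugacy classes in the stable class of $\gamma$ are indexed by the kernel of $H^1(K,\bT)\to H^1(K,\bG)$. Therefore the classes over $F$ correspond bijectively to the $\beta$-stable classes over $F'$.

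(i) Since $\beta(\N\delta)=\delta^{-1}(\N\delta)\delta$, the $\bG(F')$-class of $\N\delta$ is $\beta$-stable. Its geometric class is thus defined over $F$. That class contains an element of $\bG(F)$, because $\bG$ is quasisplit with simply connected derived group \cite[Thm.\ 4.1]{K1}. The preceding paragraph now applies.

(ii) We have $\gamma=\beta(\gamma)=\delta^{-1}\gamma\delta$, so $\delta\in\bT(F')$. If $g^{-1}\delta\beta(g)=\delta$, then taking norms gives $g\in\bT(F')$, whence $\beta(g)=g$. Two elements of norm $\gamma$ differ by an element of $\bT(F')$ of norm one. Such an element has the form $\beta(t)/t$, since $H^1(\la\beta\ra,\bT(F'))$ is the kernel of \eqref{eq:res}.

(iii) By (ii), $\gamma$ is everywhere locally a norm from $L\otimes_FF'$. Hasse's norm theorem, applied to each factor of $L$, gives $\gamma=\N y$ with $y\in(L\otimes_FF')^\times$. As $\gamma^*=\gamma^{-1}$, the element
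\begin{equation}\label{eq:delta}
\delta=\gamma\,(y^*/y)^{(n-1)/2}\in\bT(F')
\end{equation}
has norm $\gamma^n\gamma^{-(n-1)}=\gamma$.
\end{proof}

\subsection{Orbital Integrals}\label{sec:orbital}
Let $F$ be local. Test functions are smooth and compactly supported. For a regular $\gamma\in G$ with centralizer $T$, put
\[
\Phi(\gamma,f)=\int_{T\backslash G}f(g^{-1}\gamma g)\,dg,\qquad
\Phi'(\gamma,f')=\int_{T\backslash G'}f'(g^{-1}\delta\beta(g))\,dg\quad(\N\delta=\gamma),
\]
using the same measure on $T$. If $\gamma$ is not a norm, put $\Phi'(\gamma,f')=0$. We call $f$ and $f'$ {\bf associated} if $\Phi(\gamma,f)=\Phi'(\gamma,f')$ for all regular $\gamma$. For example, if $F'=F^n$, then $f_1*\dots*f_n$ and $f_1\otimes\dots\otimes f_n$ are associated. This covers the archimedean places, since $n$ is odd.

Let $F$ be $p$-adic. By Lemma \ref{lem:norm}, the twisted Weyl integration formula takes the same form as for $\GL(m)$ \cite[Ch.\ 1, \S4]{AC}. For a class function $\Theta$ on $G$,
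\begin{equation}\label{eq:weyl}
\int_{G'}f'(\delta)\,\Theta(\cN\delta)\,d\delta=\sum_T|W_T|^{-1}\int_T|D(\gamma)|\,\Theta(\gamma)\,\Phi'(\gamma,f')\,d\gamma ,
\end{equation}
provided the left side converges absolutely. Here $T$ runs over the conjugacy classes of maximal tori of $G$, $W_T$ is the Weyl group of $T$ in $G$, and $D$ is the Weyl discriminant. The Jacobian transverse to the torus is computed from the identity
\begin{equation}\label{eq:det}
\det\nolimits_F(1-\delta\beta\mid V\otimes_FF')=\det\nolimits_F(1-\N\delta\mid V),
\end{equation}
valid for $\delta\in\bT(F')$ and any $F$-rational representation $V$ of $\bT$. Along the torus, $\N$ and $1-\beta$ each contribute $|n|^{\dim\bT}$, and these factors cancel.

In particular, for associated functions,
\begin{equation}\label{eq:pullback}
\tr\pi(f)=\int_{G'}f'(\delta)\,\Theta_\pi(\cN\delta)\,d\delta .
\end{equation}
Every $f'$ with $\beta$-regular support has an associated $f$, because $\Phi'(\cdot,f')$ is then locally constant, $W_T$-invariant and compactly supported on the regular set of each $T$.

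\begin{lemma}\label{lem:unit}
Suppose $E'/F$ is unramified. Give $K=\bG(\cO_F)$ and $K'=\bG(\cO_{F'})$ volume one. Then $1_K$ and $1_{K'}$ are associated.
\end{lemma}

\begin{proof}
Identify $G/K$ and $G'/K'$ with the sets $X$ and $X'$ of self-dual lattices in $E^3$ and $E'^3$. By unramified descent, $X=(X')^\beta$. The integral $\Phi(\gamma,1_K)$ is the sum of $\vol(T_x)^{-1}$ over $x\in T\backslash X^\gamma$, where $T_x$ is the stabilizer. If $\gamma=\N\delta$, then $\Phi'(\gamma,1_{K'})$ is the same sum over $T\backslash(X')^{\delta\beta}$. Since $(\delta\beta)^n=\gamma$, both integrals vanish unless the eigenvalues of $\gamma$ are units.

Suppose they are. Then $\Lambda=\cO_E[\gamma]$ is a $*$-stable order in which $\gamma$ is a unit. The algebra $\Lambda'=\Lambda\otimes_{\cO_F}\cO_{F'}$ is finite \'etale over $\Lambda$. The norm $\Lambda'^\times\to\Lambda^\times$ is onto, by Hensel's lemma and the surjectivity of norms of finite fields. So \eqref{eq:delta} gives an element $\delta\in\bT(F')\cap\Lambda'^\times$ of norm $\gamma$.

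A lattice in $X'$ fixed by $\gamma$ is a $\Lambda'$-module, and hence is fixed by $\delta$. It follows that a lattice is fixed by $\delta\beta$ if and only if it is fixed by both $\gamma$ and $\beta$. That is, $(X')^{\delta\beta}=X^\gamma$.
\end{proof}

\subsection{Trace Formula, Separation by Eigenvalues}
Let $F$ be a number field. Let $r$ be the regular representation on $L^2(\bG'(F)\backslash\bG'(\A_F))$, and put $r(\beta)\varphi=\varphi\circ\beta^{-1}$. By multiplicity one, $r(\beta)$ permutes the irreducible summands of the discrete spectrum, and it preserves exactly the $\beta$-invariant ones.

Let $u_1,u_2$ be two finite places which do not split in $E$ and split completely in $F'$. Consider $f=\otimes f_v$ and $f'=\otimes f'_v$, associated at every place and equal to the units of Lemma \ref{lem:unit} at almost all places, such that:
\begin{itemize}
\item $f_{u_1}$ is a matrix coefficient of a cuspidal representation;
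\item $f_{u_2}$ is supported on the elliptic regular set;
\item for $u=u_1,u_2$ we have $f'_u=f_u\otimes e_J\otimes\dots\otimes e_J$, where $e_J$ is the idempotent of a compact open subgroup $J$ under which $f_u$ is biinvariant.
\end{itemize}

\begin{proposition}\label{prop:trace}
For such functions and any $\psi\in\Psi(F)$,
\begin{equation}\label{eq:trace}
\sum_{\pi'}\tr\pi'(f')\,r(\beta)=\sum_\pi\tr\pi(f).
\end{equation}
Here $\pi$ runs over the discrete spectrum members of $\Pi(\psi)$, and $\pi'$ over the $\beta$-invariant discrete spectrum members of $\Pi(\psi')$.
\end{proposition}

\begin{proof}
We apply the simple trace formula of \cite{DKV} and its twisted form; see \cite[Ch.\ 1, Lemmas 2.4, 2.5]{AC}. By the condition at $u_1$, the operator $r(f')r(\beta)$ has cuspidal image. Its trace is the integral over the diagonal of its kernel $\sum_\delta f'(x^{-1}\delta\beta(y))$. By the condition at $u_2$, only elements $\delta$ with elliptic regular norm contribute. By Lemma \ref{lem:norm}(i),(ii), the integral unfolds to the finite sum
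\[
\sum_\gamma\vol\big(\bT_\gamma(F)\backslash\bT_\gamma(\A_F)\big)\prod_v\Phi'(\gamma,f'_v)
\]
over the elliptic regular classes $\gamma$ of $\bG(F)$ which are norms, with $\bT_\gamma$ the centralizer. By Lemma \ref{lem:norm}(iii), the product vanishes for the other elliptic regular classes, so we may include them. The sum is then, term by term, the geometric side of the simple trace formula for $f$. Hence \eqref{eq:trace} holds with the sums extended over all discrete packets. Both sums converge absolutely.

Choose a finite set $S$ of places, containing the archimedean ones, outside which $E'/F$ and $\psi$ are unramified and the test functions are units. Let $V$ be the set of $v\notin S$ which split in $E$ or split completely in $F'$. We may replace $f'_V$ by any element $h$ of the spherical Hecke algebra over $V$, and $f_V$ by its base change $b(h)$. These are associated, by Theorem \ref{thm:GL}(iii) at places split in $E$, and because $b$ is convolution at the others.

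This multiplies each term on the left by the Satake transform $h^\vee$, evaluated at the parameter of $\pi'$. It multiplies each term on the right by $h^\vee$, evaluated at the base change of the parameter of $\pi$. All these points lie in the unitary spherical dual over $V$, a compact space on which the $h^\vee$ are uniformly dense in the continuous functions. So the equality persists if we keep only the terms whose Satake classes over $V$ are those of $\psi'$.

We claim that these classes determine an element of $\Psi(F')$. Write such an element as $\boxplus_d\,\sigma_d\boxtimes S_d$, with each $\sigma_d$ an isobaric sum of unitary cuspidal representations. At an unramified place with residue cardinality $q$, the Satake eigenvalues of $\sigma_1$ have absolute value strictly between $q^{-1/2}$ and $q^{1/2}$, while $\sigma_2,\sigma_3$ are unitary characters or absent. So a Satake class of the parameter determines that of each $\sigma_d$. A place of $E'$ above $v\notin S\cup V$ has residue degree at least $2\cdot3=6$. Theorem \ref{thm:rigid} now proves the claim.

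The remaining terms on the left therefore have parameter $\psi'$. Those on the right have parameter $\psi$, by Proposition \ref{prop:param}.
\end{proof}

\section{Local Character Identities}

In this section the local fields are called $k,l,k',l'$ in place of $F,E,F',E'$. If $l=k\times k$, then $G=\GL(3,k)$, each packet is a single unitary representation, and Theorem \ref{thm:local} is Theorem \ref{thm:GL}(iv). So until Section \ref{sec:factors} we assume that $l$ is a field.

\subsection{Local Packets}\label{sec:packets}
The following facts are from \cite[Chs.\ 12, 13]{R1} and \cite[Part 2]{F2}, with \cite{GRS} for genericity. We state them in the language of \cite{M}.

A parameter $\phi$ is a three-dimensional conjugate-orthogonal representation of $W_l\times\SL(2,\mathbb C)\times\SL(2,\mathbb C)$. We write $\mathrm{sp}_d$ and $S_d$ for the $d$-dimensional representations of the first (Deligne) and second (Arthur) copies of $\SL(2,\mathbb C)$. Let $\eta$ denote a character of sign $+$. The local components of global parameters are among the following.
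\begin{enumerate}
\item[(a)] $\phi$ is a sum of members of $\cA_+(k)$. The packet is tempered. It consists of cuspidal representations if no summand is repeated.
\item[(b)] $\phi=(\chi\boxtimes S_2)\oplus\eta$, with $\chi$ of sign $-$. The packet is $\{\pi^\times,\pi^-\}$, with $\pi^\times$ nontempered and $\pi^-$ cuspidal.
\item[(c)] $\phi=(\chi\boxtimes\mathrm{sp}_2)\oplus\eta$, with $\chi$ of sign $-$. The packet is $\{\pi^+,\pi^-\}$, with $\pi^-$ as in (b). The square-integrable $\pi^+$ and the $\pi^\times$ of (b) are the two constituents of a principal series representation.
\item[(d)] $\phi=\eta\boxtimes S_3$ or $\eta\boxtimes\mathrm{sp}_3$. The packet is a character or the corresponding twist of the Steinberg representation. These are the two constituents of a principal series representation.
\item[(e)] $\phi=\chi\oplus\chi^*\oplus\eta$, where $\chi\notin\cA_+(k)$ and $|\chi|=|\cdot|_l^a$ with $|a|<1/2$. The packet is one irreducible principal series representation.
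\end{enumerate}
If $\chi\in\cA_+(k)$, then $\chi\oplus\chi^*\oplus\eta$ is of type (a). The corresponding principal series representation is the direct sum of the one or two members of the packet.

Each $\pi\in\Pi(\phi)$ has a sign $\la\phi_1,\pi\ra=\pm1$ for each conjugate-orthogonal summand $\phi_1$ of $\phi$. It is multiplicative in $\phi_1$, and $\la\phi,\pi\ra=1$. In types (a) and (b), every such system of signs belongs to exactly one member. Each packet has a {\bf base member}, whose signs are all $1$. It is the generic member if the Arthur $\SL(2)$ acts trivially, and the nontempered member otherwise. For unramified data it is the unique unramified member. Signs and base members are also defined at archimedean places, and at places split in $E$, where packets are singletons and all signs are $1$. Being determined by the identities \eqref{eq:ordinary}, the signs are respected by isomorphisms of the underlying fields, as are the base members.

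In particular, for $\phi=\oplus\phi_i$ of type (a) or (b), with $\phi_i$ irreducible, a member of $\Pi(\phi')$ is $\beta$-invariant exactly when its signs are constant on $\la\beta\ra$-orbits of summands. These orbits have odd cardinality, and they correspond to the distinct $\phi_i$ by Lemma \ref{lem:orbits}. Hence the rule
\begin{equation}\label{eq:labels}
\la\phi'_i,\pi'\ra=\la\phi_i,\pi\ra\quad\text{for all }i
\end{equation}
is a bijection between $\Pi(\phi)$ and the set of $\beta$-invariant members of $\Pi(\phi')$.

\subsection{Parabolically Induced Representations}
Let $\xi$ be a character of the diagonal torus of $G$, and put $\xi'=\xi\circ\N$. Let $I(\xi)$ and $I(\xi')$ be the representations induced, without normalization, from the upper triangular subgroups $B\subset G$ and $B'\subset G'$. The modulus character of $B'$ is that of $B$ composed with $\N$, so the parameter of $I(\xi')$ is the restriction of that of $I(\xi)$. Define $A$ on $I(\xi')$ by $A\varphi=\varphi\circ\beta^{-1}$.

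\begin{lemma}\label{lem:induced}
The pair $(I(\xi'),A)$ is a Shintani lift of $I(\xi)$.
\end{lemma}

\begin{proof}
Let $\gamma=\N\delta$ be regular in $G$, with centralizer $\bT$. By the $p$-adic Atiyah--Bott formula \cite{Cl1}, each side of \eqref{eq:shintani} is a sum over fixed points on the flag variety. A fixed point contributes the eigenvalue on the fibre, divided by $|\det(1-\text{differential})|$.

A Borel subgroup over $k'$ fixed by $\delta\beta$ is fixed by $\gamma=(\delta\beta)^n$. It thus contains $\bT$, so it is fixed by $\delta$, and hence by $\beta$. The fixed points on both sides are therefore the Borel subgroups over $k$ which contain $\bT$. To compare the contributions of one of them, conjugate by $G$ so that it is $B$ and $\bT$ is diagonal. The eigenvalues agree because $\xi'(\delta)=\xi(\gamma)$, and the denominators agree by \eqref{eq:det}.
\end{proof}

This proves Theorem \ref{thm:local} in type (e). Indeed, $I(\xi')$ is the direct sum of the members of $\Pi(\phi')$. There are at most two of them, so $\beta$, having odd order, fixes each.

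\subsection{Packets of Types (a) and (b)}
Let $\phi=\oplus\phi_i$ be of type (a) or (b), with $\phi_i$ irreducible.

\subsubsection{Global Construction}

\begin{lemma}\label{lem:construct}
There are number fields $F,E,F'$, finite places $w,u_1,u_2$ of $F$, and a parameter $\psi=\boxplus\psi_i\in\Psi(F)$ such that:
\begin{enumerate}
\item[(i)] $(F_w,E_w,F'_w)=(k,l,k')$, and $\psi_{i,w}=\phi_i$ for all $i$;
\item[(ii)] each $u=u_1,u_2$ is nonsplit in $E$ and completely split in $F'$, the parameter $\psi_u$ has the same type as $\phi$, and the $\psi_{i,u}$ are irreducible and pairwise distinct;
\item[(iii)] the archimedean places split in $E$, and each finite place $v\ne w$ splits in $E$, or splits completely in $F'$, or is unramified for both $E'/F$ and $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F$ with three places $w,u_1,u_2$ whose completion is $k$. Since $n$ is odd, the Grunwald--Wang theorem \cite[Ch.\ X]{AT} gives a cyclic extension $F'/F$ of degree $n$ with $F'_w=k'$, in which $u_1,u_2$ split completely. Let $R_0$ consist of these three places, the archimedean and dyadic places, and those ramified in $F'$. Write $l=k(\sqrt d)$. Put $d_v=d$ for $v=w,u_1,u_2$, and $d_v=1$ for the other $v\in R_0$.

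By Dirichlet's theorem for ray classes, some $x\in F'^\times$ lies in $d_v(F_v'^\times)^2$ for all $v\in R_0$ and is a unit elsewhere, except at one prime of degree one. That prime lies over a place $u_0$ which splits completely in $F'$. Since $n$ is odd, $\N x\in d_v(F_v^\times)^2$ for $v\in R_0$. Put $E=F(\sqrt{\N x})$. Then $E_v=l$ for $v=w,u_1,u_2$, the other places of $R_0$ split in $E$, and $E'/F$ is unramified outside $R=R_0\cup\{u_0\}$. It remains to construct $\psi$, unramified outside $R$.

Let $U=\prod_{v\notin R}\cO_{E_v}^\times$. If an element of $U$ equals $ay$ with $a\in E^\times$ and $y\in\A_F^\times$, its component at $w$ shows that $a\in F$. So $\ve_{E/F}$ is trivial on the intersection of $C_F$ with the compact image of $U$ in $C_E$. It therefore extends to a unitary character $\kappa$ of $C_E$ which is unramified outside $R$. This character has sign $-$.

Next, any three members of $\cA_+(k)$ of the same degree $m$ are the components at $w,u_1,u_2$ of some $\mu\in\cA_+(F)$ unramified outside $R$. By Theorem \ref{thm:Um}, it suffices to find a cuspidal automorphic representation of $\Un(m)$, unramified outside $R$, with given cuspidal components at these three places. We use a Poincar\'e series, as in \cite[App.\ 1]{He}. Let $h=\otimes h_v$, with $h(1)\ne0$, be a matrix coefficient of the given representation at each of the three places, and the characteristic function of a compact open subgroup, hyperspecial outside $R$, at each other finite place. Take the support of $h_\infty$ so small that $1$ is the only rational point in the support of $h$. Then $g\mapsto\sum_\gamma h(\gamma g)$, summed over the rational points, is a nonzero square-integrable cuspidal function. Any cuspidal representation not orthogonal to it has the required properties.

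Apply this to the simple object underlying each $\phi_i$, twisting by $\kappa$ if its sign is $-$. At $u_1$ and $u_2$, prescribe the same object as at $w$ if its degree exceeds one, and pairwise distinct characters of the right sign otherwise.
\end{proof}

\subsubsection{Local Character Relations}

\begin{proposition}\label{prop:main}
Each $\pi_w\in\Pi(\phi)$ has an irreducible Shintani lift $(\pi'_w,A_w)$. The map $\pi_w\mapsto\pi'_w$ is a bijection onto the set of $\beta$-invariant members of $\Pi(\phi')$.
\end{proposition}

\begin{proof}
Fix global data as in Lemma \ref{lem:construct}. Given $\pi_w$, let $\pi_{u_1}$ be a cuspidal member of $\Pi(\psi_{u_1})$, and let $\pi_v$ be the base member for $v\ne w,u_1,u_2$. The $\psi_{i,u_2}$ are irreducible and distinct, so their signs may be prescribed freely, subject to having product $1$. We can thus choose $\pi_{u_2}$ so that $\otimes\pi_v$ satisfies the multiplicity formula \eqref{eq:mult}.

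For each $v\ne w$ we now choose a $\beta$-invariant $\pi'_v\in\Pi(\psi'_v)$, an intertwining operator $A_v$ with $A_v^n=1$, and associated functions $f_v,f'_v$. We require that $f_v$ have trace $1$ on $\pi_v$ and $0$ on the other members of $\Pi(\psi_v)$. We also require that $f'_v$ have twisted trace $1$ on $(\pi'_v,A_v)$ and $0$ on the other invariant members of $\Pi(\psi'_v)$. Use the first of the following cases that applies.
\begin{enumerate}
\item The place $v\ne u_1,u_2$ is finite, and unramified for $E'/F$ and $\psi$. Take the unramified $\pi'_v$, the operator fixing its spherical vector, and the units of Lemma \ref{lem:unit}.
\item The place $v$ is finite and completely split in $F'$. Take $\pi'_v=\pi_v^{\otimes n}$ with the cyclic shift. Choose $f_v$ by linear independence of characters, and put $f'_v=f_v\otimes e_J\otimes\dots\otimes e_J$. At $u_1$, take $f_v$ to be a matrix coefficient. At $u_2$, take it with elliptic regular support. This is possible because the characters in $\Pi(\psi_{u_2})$ are linearly independent on that set, by the orthogonality relations for square-integrable representations and, in type (b), the equality $\Theta_{\pi^\times}=-\Theta_{\pi^+}$ there.
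\item The place $v$ is finite and split in $E$. The packets are singletons. Take the Shintani lift of Theorem \ref{thm:GL}(iv), a function $f'_v$ with $\beta$-regular support and twisted trace $1$, and an associated $f_v$. Then $\tr\pi_v(f_v)=1$ by \eqref{eq:pullback}.
\item The place $v$ is archimedean. The packets are again singletons. Take $\pi'_v$ as in (2), $f'_v=h\otimes\dots\otimes h$ and $f_v=h*\dots*h$, where $\pi_v(h)$ is a positive operator with $\tr(\pi_v(h)^n)=1$.
\end{enumerate}
In every case $\la\psi'_{i,v},\pi'_v\ra=\la\psi_{i,v},\pi_v\ra$, the left side being a product over the places above $v$. In case (2) this holds because $n$ is odd, and otherwise both sides are $1$.

Let $f'_w$ be any function with $\beta$-regular support, let $f_w$ be associated to it, and apply Proposition \ref{prop:trace}. A contributing representation has components $\pi_v$, or $\pi'_v$, at all $v\ne w$. The multiplicity formula then fixes its signs at $w$. On the right of \eqref{eq:trace}, the component at $w$ must be $\pi_w$. On the left it must be an invariant member $\pi'_w$ of $\Pi(\phi')$ with
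\[
\la\phi'_i,\pi'_w\ra=\epsilon_\psi\,\epsilon_{\psi'}\,\la\phi_i,\pi_w\ra\quad\text{for all }i.
\]
The factor $\epsilon_\psi\epsilon_{\psi'}$ is $1$ in type (a), and in type (b) it can only interchange the two systems of signs. By \eqref{eq:labels}, these conditions define a bijection $\pi_w\mapsto\pi'_w$ onto the invariant members of $\Pi(\phi')$. So the right side of \eqref{eq:trace} is $\tr\pi_w(f_w)$, and the left side has at most one term.

By \eqref{eq:pullback}, the right side is nonzero for some $f'_w$. Indeed, the elements of a small compact open subgroup of $G$ are $n$-th powers, hence norms, and the integral of $\Theta_{\pi_w}$ over such a subgroup is positive. Therefore $\otimes\pi'_v$ does occur on the left. On its space, write $r(\beta)=A_w\otimes\bigotimes_{v\ne w}A_v$. Then $A_w^n=1$, and \eqref{eq:trace} reads
\[
\tr\pi'_w(f'_w)A_w=\tr\pi_w(f_w)=\int_{G'}f'_w(\delta)\,\Theta_{\pi_w}(\cN\delta)\,d\delta .
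\]
Since $f'_w$ is arbitrary, this is \eqref{eq:shintani}.
\end{proof}

\subsection{Other Representations}\label{sec:other}
Types (c) and (d) remain. Let $(L,Q)$ be either $(\pi^\times,\pi^+)$, or a character and its Steinberg companion. Choose $\xi$ so that there are exact sequences
\[
0\to L\to I(\xi)\to Q\to0,\qquad 0\to L'\to I(\xi')\to Q'\to0,
\]
where $(L',Q')$ is the pair attached to the restricted parameters. The operator $A$ preserves $L'$. We show that $(L',A)$ is a Shintani lift of $L$.

If $L=\zeta\circ\det$, then $L'$ is spanned by the $\beta$-invariant function $\zeta\circ\N\circ\det$, and the assertion is clear.

Let $L=\pi^\times$. By Proposition \ref{prop:main}, it has a Shintani lift whose underlying representation is $L'$ or the cuspidal $\pi'^-$. Take $t=\diag(a,1,\bar a^{-1})\in G'$ with $|a|<1$. At $\N t$ and at $t$, the character and the twisted character equal those of the unnormalized Jacquet module \cite{Ca}, \cite[Prop.\ 7.4]{R3}. The Jacquet modules of $L$ and $L'$ are one-dimensional. Evaluation at $1$ identifies them with $\xi$ and $\xi'$, and shows that $A$ acts trivially on the second. Hence
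\[
\Theta_L(\N t)=\xi(\N t)=\Theta_{L',A}(t)\ne0,
\]
whereas a twisted character of $\pi'^-$ vanishes at $t$. So the lift of $L$ is $L'$. Its operator is a scalar multiple of $A$, and the same equation shows that the scalar is $1$. By bijectivity, the lift of $\pi^-$ is $\pi'^-$.

In both cases, subtracting from Lemma \ref{lem:induced} shows that $(Q',A)$ is a Shintani lift of $Q$. This completes the proof of Theorem \ref{thm:local}.

\subsection{Endoscopic Form of the Identities}\label{sec:factors}
We again allow $l$ and $k'$ to be products of fields. Let $\Delta$ be the ordinary transfer factor for $(M,G)$, and $\widetilde\Delta$ the twisted one for $(M,G',\beta)$. Both are given by \cite[Sec.\ 5.3]{KS}, as corrected in \cite{KS2}, with the same conventions. For $M=G$ they are $1$ on related pairs and $0$ otherwise.

\begin{lemma}\label{lem:factors}
We have $\widetilde\Delta(\gamma_M,\delta)=\Delta(\gamma_M,\cN\delta)$ for all $\beta$-regular $\delta$.
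\end{lemma}

\begin{proof}
We may assume that $M=H$, that $\gamma=\N\delta$ lies in $G$, and that $\gamma$ is related to $\gamma_H$; for unrelated pairs both sides vanish. Let $\bT$ be the centralizer of $\gamma$. By Lemma \ref{lem:norm}, $\delta$ is a rational point of the $\beta$-stable torus $\bT'=\mathrm R_{k'/k}\bT$. The $\beta$-fixed subgroups of $\bG'$ and $\bT'$ are $\bG$ and $\bT$, and $\N$ identifies the $\beta$-coinvariants of $\bT'$ with $\bT$. In the notation of \cite{KS}, we may thus take $g=1$ and $\delta^*=\delta$. The restricted roots are the roots of $\bT$ in $\bG$, all of type $R_1$. We use the same $a$-data and $\chi$-data on both sides, and compare the terms.

The terms $\Delta_I$ pair the same splitting invariant with the same element, since the twisted endoscopic element $(s,1,\dots,1)$ projects to the ordinary one $s$. The twisted $\Delta_{II}$ involves, for each root $\alpha$ of $\bT$, the product of the values at $\delta$ of the roots in its $\beta$-orbit. This product is $\alpha(\gamma)$, so the terms $\Delta_{II}$ agree. The terms $\Delta_{IV}$ agree by \eqref{eq:det}.

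Since $g=1$, the terms $\Delta_{III}$ are Langlands pairings $\la\gamma,a\ra$ and $\la\delta,a'\ra$, for classes $a\in H^1(W_k,\hat T)$ and $a'\in H^1(W_k,\hat T')$. Because $e_H=b_G\circ e$, the class $a'$ is the image of $a$ under the diagonal map, which is dual to $\N$. So $\la\delta,a'\ra=\la\N\delta,a\ra$. Finally, both Whittaker normalizations use the $\epsilon$-factor of the same virtual representation, formed from the diagonal tori of $\bG$ and $\bH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twisted}]
By the Weyl integration formula, \eqref{eq:ordinary} amounts to the identity of functions
\[
|D(\gamma)|\sum_\pi c(\pi)\,\Theta_\pi(\gamma)=\sum_{\gamma_M}|D_M(\gamma_M)|\,\Delta(\gamma_M,\gamma)\,\Theta_{\{\tau\}}(\gamma_M),
\]
where $\gamma_M$ runs over stable classes. By Lemmas \ref{lem:norm} and \ref{lem:factors}, the functions $f'$ and $f_M$ match exactly when the stable orbital integral of $f_M$ at $\gamma_M$ is $\sum_\gamma\Delta(\gamma_M,\gamma)\Phi'(\gamma,f')$. Multiply the displayed identity by $\Phi'(\gamma,f')$, and integrate over the regular classes of $G$. The right side becomes $\la\{\tau\},f_M\ra$. By \eqref{eq:weyl} and \eqref{eq:shintani}, the left side becomes $\sum_\pi c(\pi)\tr\pi'(f')A_\pi$.
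\end{proof}

\section{Global Classification}

We now prove Theorem \ref{thm:global}. Let $\psi$ be the parameter of a discrete packet of $\bG(\A_F)$, or of the transfer of a discrete packet of $\bH(\A_F)$. By Theorem \ref{thm:GL}(ii), every local component of $\psi'$ is the restriction of the corresponding component of $\psi$. At unramified places, restriction is the effect of $b_G$. Since $e_H=b_G\circ e$, the packet weakly lifts to $\Pi(\psi')$. Outside the degenerate case $\psi$ lies in $\Psi(F)$, so $\psi'$ lies in $\Psi(F')$ by Proposition \ref{prop:param}, and $\Pi(\psi')$ is discrete. This proves (i).

If $v$ splits completely in $F'$, as every archimedean place does, then $\Pi(\psi'_v)$ is the $n$-th tensor power of $\Pi(\psi_v)$. At every other place Proposition \ref{prop:twisted} applies. This proves (ii).

Let $\psi\in\Psi(F)$, and let $\pi'$ be the tensor product of the base members of the local packets of $\psi'$. It is $\beta$-invariant, because $\psi'$ is. If $\epsilon_{\psi'}=1$, it occurs in the discrete spectrum by \eqref{eq:mult}. If $\epsilon_{\psi'}=-1$, choose a finite place of $F$ which does not split in $E$. The places of $F'$ above it are odd in number, and at each of them $\psi'$ has type (b). Replacing $\pi'^\times$ by $\pi'^-$ at all of them gives a $\beta$-invariant member which satisfies \eqref{eq:mult}. In either case $\Pi(\psi')$ is $\beta$-invariant.

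Conversely, suppose a discrete packet of $\bG'(\A_F)$ has a $\beta$-invariant member. Its parameter is determined by almost all Satake classes of that member, so it is fixed by $\beta$. By Proposition \ref{prop:param}, it is $\psi'$ for exactly one $\psi\in\Psi(F)$. This proves (iii). \qed

\appendix

\section{Quoted Results}

\subsection{General Linear Groups}

\begin{theorem}\label{thm:GL}
{\rm(i) (\cite[Ch.\ 3, Thms.\ 3.1, 4.2]{AC})} Let $E'/E$ be a cyclic extension of number fields of prime degree. The base change of a cuspidal representation of $\GL(m,\A_E)$ is the isobaric sum of one $\Gal(E'/E)$-orbit of cuspidal representations. Every orbit arises in this way, from a cuspidal representation which is unique up to twisting by the characters of $\Gal(E'/E)$.

{\rm(ii) (\cite[Ch.\ 3, Thm.\ 5.1]{AC}, \cite[Lemma VII.2.6]{HT})} At every place, base change is restriction of the local Langlands parameter.

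{\rm(iii) (\cite[Ch.\ 1, Thm.\ 4.5]{AC})} Let $k'/k$ be an unramified extension of $p$-adic fields, and $b$ the base change homomorphism of spherical Hecke algebras of $\GL(m)$. Then $b(h)$ and $h$ are associated for every $h$.

{\rm(iv) (\cite[Ch.\ 1, Thm.\ 6.2]{AC}, \cite{BH})} Let $k'/k$ be a cyclic extension of $p$-adic fields. The base change of an irreducible unitary representation of $\GL(m,k)$, with its normalized intertwining operator, is a Shintani lift.
\end{theorem}

The next statement is a short consequence of Rankin--Selberg theory and the bound of Luo, Rudnick and Sarnak.

\begin{theorem}[{\cite[Prop.\ 2.1]{Ra}}]\label{thm:rigid}
Let $\sigma,\sigma'$ be isobaric sums of unitary cuspidal representations, on $\GL(m)$ over a number field, with $m\le3$. If they agree at almost all places of residue degree at most $5$ over $\mathbb Q$, then $\sigma\cong\sigma'$.
\end{theorem}

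\subsection{Unitary Groups}
The following results are those of \cite[Chs.\ 11, 13]{R1}, \cite{R2} and \cite{F1,F2}. For their formulation in terms of parameters and signs, see \cite[Secs.\ 2.4, 2.5]{M}. That the nonzero multiplicities equal one is the hypothesis of Theorem \ref{thm:global}, which we keep as in \cite{CF}.

\begin{theorem}\label{thm:U3}
{\rm(i)} The discrete packets of $\bG(\A_F)$ are the restricted products $\Pi(\psi)=\otimes'_v\Pi(\psi_v)$, for $\psi\in\Psi(F)$. Almost all Satake classes of any member determine $\psi$.

{\rm(ii)} There is a sign $\epsilon_\psi$, equal to $1$ unless $\psi$ has the form $(\chi\boxtimes S_2)\boxplus\eta$, such that $\pi\in\Pi(\psi)$ occurs in the discrete spectrum if and only if
\begin{equation}\label{eq:mult}
\prod_v\la\psi_{i,v},\pi_v\ra=\epsilon_\psi\quad\text{for every term $\psi_i$ of $\psi$.}
\end{equation}

{\rm(iii)} A discrete packet of $\bH(\A_F)$ transfers under $e$ to a packet $\Pi(\psi)$, and \eqref{eq:ordinary} holds at every finite place. Either $\psi\in\Psi(F)$, or $\psi=\theta_1\boxplus\theta_2\boxplus\theta_2$ with distinct characters $\theta_1,\theta_2\in\cA_+(F)$. The latter is the degenerate case.
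\end{theorem}

\begin{theorem}\label{thm:Um}
Let $m\le3$, let $\kappa$ be a character of sign $-$, and let $\mathrm{BC}$ denote the standard base change from the quasisplit group $\Un(m,E/F)$ to $\GL(m)$ over $E$.

{\rm(i)} If $F$ is $p$-adic, each member of $\cA_+(F)$ of degree $m$ is the parameter of $\kappa^{m-1}\otimes\mathrm{BC}(\tau)$ for some cuspidal representation $\tau$.

{\rm(ii)} If $F$ is a number field, each cuspidal automorphic representation $\tau$ has an isobaric base change $\mathrm{BC}(\tau)$, compatible with the parameters of the local packets at all places. If one local component of $\mathrm{BC}(\tau)$ is cuspidal, then $\kappa^{m-1}\otimes\mathrm{BC}(\tau)$ lies in $\cA_+(F)$.
\end{theorem}

\end{document}
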